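\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[centering,margin=1in]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hS}{\mathfrak{H}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{examples}[theo]{Examples}
\newtheorem{defi}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Schubert polynomials for hyperbolic cohomology]{Schubert polynomials for hyperbolic cohomology\\ and a Fomin--Greene theorem for the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

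\begin{document}

\begin{abstract}
Schubert and Grothendieck polynomials have positive combinatorial expansions in monomials and, when they are symmetric, in Schur polynomials. We extend this theory beyond $K$-theory, to the hyperbolic formal group law. We construct stable polynomials with positive coefficients which represent the Kazhdan--Lusztig Schubert classes of the type $A$ flag varieties. Our main result is a positive tableau formula for their expansion in products of Schur polynomials, valid for every permutation. It generalizes the theorems of Edelman--Greene and Fomin--Greene from the nil-Coxeter and $0$-Hecke algebras to the generic Hecke algebra, where the classical formula is false. We also prove a positive Littlewood--Richardson rule for multiplying the Kempf--Laksov basis of a Grassmannian by a Kazhdan--Lusztig Schubert class. As an application, we give a positive rule for restricting the simple integrable modules of the periplectic Lie superalgebra $\mathfrak{p}(n)$ to $\mathfrak{gl}(n)$.
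\end{abstract}

\maketitle

\section{Introduction}

In type $A$, Schubert calculus in cohomology and $K$-theory rests on the Schubert and Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS}, which satisfy three kinds of positive formulas. Their monomials are counted by pipe dreams \cite{BJS,FK,FS}. When they are symmetric in some of the variables, their expansions in Schur polynomials are counted by tableaux \cite{BKTY,EG,FG,Le}. Finally, their products in the Grassmannian case are given by Littlewood--Richardson rules \cite{Bu,BKSTY,TY}.

The first oriented theory beyond $K$-theory is hyperbolic cohomology, whose formal group law is $(x+y+\beta xy)/(1-uxy)$. Lenart and Zainoulline \cite{LZ1} introduced formal root polynomials in order to study it. They also found that the natural polynomial representatives of Bott--Samelson classes have negative coefficients, and concluded that the above combinatorics would be hard to extend. In \cite{LZ2} they defined the {\em Kazhdan--Lusztig Schubert classes}, which do not depend on a reduced word. These agree with the classes of smooth Schubert varieties and, on Grassmannians, with those of Zelevinsky's small resolutions \cite{LSZZ}.

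The closest earlier work is the following. Hornbostel and Perrin \cite{HP} gave a partial analogue of the Fomin--Kirillov formula for Bott--Samelson classes. Kirillov \cite{Ki} defined related polynomials using the standard basis of the Hecke algebra, and Brubaker et al.\ \cite{BDH} proved that their monomial coefficients are positive. Lenart, Zehr and Zhong \cite{LZZ} proved a duality for Kazhdan--Lusztig Schubert classes, and used the Temperley--Lieb algebra to obtain a Billey-type formula on Grassmannians. To our knowledge, no positive Schur expansion has been given for $u\ne0$.

In this paper we extend all three kinds of formulas. We define the {\em hyperbolic Schubert polynomial} $\hS_w$ as the coefficient of the Kazhdan--Lusztig element $C_w$ in a root polynomial. Our main result, Theorem~\ref{main}, expands $\hS_w$ positively in products of Schur polynomials. The difficulty is that the generators $C_i$ of the Hecke algebra do not satisfy the relations required by Fomin and Greene \cite{FG}, and their formula already fails for the permutation $1423$. We show that it becomes true once the word of each tableau is corrected at every $2\times2$ square whose two rows are equal and have consecutive entries. The corrections have alternating signs. However, they assemble into push-pull operators between partial flag varieties, so the corrected word is positive by the decomposition theorem.

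We recall the necessary background in Section~\ref{background}. In Section~\ref{hsp} we define the polynomials $\hS_w$ and show that they represent the Kazhdan--Lusztig Schubert classes. Section~\ref{schur} contains the main theorem and its special cases, including the Schur positivity of the hyperbolic Stanley symmetric functions. In Section~\ref{lr} we prove the Littlewood--Richardson rule and apply it to the periplectic Lie superalgebra. Our results are nonequivariant and confined to type $A$. The Littlewood--Richardson rule involves two different bases, and we do not obtain a rule for the product of two arbitrary Kazhdan--Lusztig Schubert classes. Two possible refinements of the main theorem are left open in Section~\ref{open}.

\section{Background}\label{background}

\subsection{Hyperbolic cohomology of the flag variety}
We work over $R:=\zz[\beta,u]$, with the formal group law
\[F(x,y)=\frac{x+y+\beta xy}{1-uxy}\,.\]
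In the notation of \cite{LZ1}, we have $\beta=-\mu_1$ and $u=-\mu_2$. The case $u=0$ is connective $K$-theory, and the case $\beta=0$ is the {\em Lorentz} formal group law. We embed $R$ in $\zz[p,q]$ by $\beta=p+q$ and $u=pq$. There are thus two notions of positivity, $\nn[\beta,u]\subset\nn[p,q]$; the element $\beta^2-u$ lies in the second cone only.

The hyperbolic cohomology $h(Fl_N)$ of the complete flag variety is the quotient of $R[x_1,\ldots,x_N]$ by the symmetric polynomials without constant term \cite{HK}. Here $x_i$ is the first Chern class of the dual of the $i$-th tautological line bundle, and the class of a point is $x_1^{N-1}x_2^{N-2}\cdots x_{N-1}$. Let
\[\partial_if:=\frac{f-s_if}{x_i-x_{i+1}}\,,\qquad \pi_if:=\partial_i(x_if)\,.\]
The Demazure and push-pull operators of \cite{LZ1} take the form
\[X_i=(1+\beta x_i+ux_ix_{i+1})\,\partial_i\,,\qquad Y_i=X_i-\beta\,.\]

\subsection{The Hecke algebra}
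Let $\HH$ be the Hecke algebra of $S_\infty=\bigcup_NS_N$ over $\zz[p,q]$, with quadratic relation $(T_i-q)(T_i+p)=0$. We normalize the Kazhdan--Lusztig basis \cite{KL1} as
\[C_w:=\sum_{v\le w}p^{\ell(w)-\ell(v)}P_{v,w}(q/p)\,T_v\,,\qquad C_i:=C_{s_i}=T_i+p\,.\]
The elements $C_i$ and $C_j$ commute if $|i-j|\ge2$, and we have
\begin{equation}\label{rel}
C_i^2=\beta C_i\,,\qquad C_iC_{i+1}C_i-uC_i=C_{i+1}C_iC_{i+1}-uC_{i+1}\,.
\end{equation}
We call $i$ a {\em descent} of $w$ if $ws_i<w$, and a {\em left descent} if $s_iw<w$. If $i$ is a descent of $w$, then $C_wC_i=\beta C_w$. Otherwise,
\begin{equation}\label{wgraph}
C_wC_i=C_{ws_i}+\sum_{z<w,\;zs_i<z}\mu(z,w)\,u^{(\ell(w)-\ell(z)+1)/2}\,C_z\,,
\end{equation}
where the integers $\mu(z,w)$ are nonnegative \cite{KL1,KL2}. There are similar formulas for $C_iC_w$. In particular, every $C_w$ occurring in an element of $\HH C_i$ has the descent $i$.

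We need two further known results. For a finite set $J$ of indices, let $W_J:=\langle s_j:j\in J\rangle$, and let $\HH^+_J$ be the set of $\nn[p,q]$-linear combinations of those $C_w$ for which every $j\in J$ is a descent.

\begin{prop}\label{decomp}
Let $J'\subseteq J$, and let $\Sigma:=\sum_vp^{d-\ell(v)}T_v$, where $v$ ranges over the minimal representatives of $W_{J'}\backslash W_J$ and $d$ is their largest length. Then $\HH^+_{J'}\,\Sigma\subseteq\HH^+_J$.
\end{prop}

Indeed, right multiplication by $\Sigma$ corresponds to the pushforward along $G/P_{J'}\to G/P_J$, so this is the decomposition theorem \cite{BBD} for that map; see also \cite{Wi}.

\begin{prop}[\cite{FaG}]\label{tl}
The $C_w$ for which $w$ contains the pattern $321$ span a two-sided ideal. The quotient is the Temperley--Lieb algebra, in which the images $U_i$ of $C_i$ are subject to
\[U_i^2=\beta U_i\,,\qquad U_iU_{i\pm1}U_i=uU_i\,,\qquad U_iU_j=U_jU_i\;\mbox{ for $|i-j|\ge2$}\,.\]
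If $w$ avoids $321$, then $C_w$ maps to the product $U_w$ of the $U_i$ along any reduced word for $w$.
\end{prop}

Every product of the $U_i$ has the form $\beta^au^bU_w$, where $a$ is the number of closed loops in its diagram.

\subsection{Kazhdan--Lusztig Schubert classes}
The classes $\zeta_v\in h(Fl_N)$ of \cite{LZ2}, for $v\in S_N$, are obtained by writing the Kazhdan--Lusztig basis in terms of the $Y_i$ and applying it to the class of a point. Equivalently, $\zeta_{\rm Id}$ is the class of a point and, for $vs_i>v$, we have
\begin{equation}\label{klrec}
Y_i\,\zeta_v=\zeta_{vs_i}+\sum_{z<v,\;zs_i<z}\mu(z,v)\,u^{(\ell(v)-\ell(z)+1)/2}\,\zeta_z\,.
\end{equation}
In \cite{LZ2} one sets $\beta=-1$; the classes over $R$ are recovered by homogeneity.

\section{Hyperbolic Schubert polynomials and their properties}\label{hsp}

\subsection{Definition and basic facts}
A {\em diagram} is a finite set $D$ of cells $(i,j)$ with $1\le i\le j$. We call $i$ the {\em row}, $j$ the {\em letter}, and $j-i+1$ the {\em column} of the cell. The weight $\wt(D)$ lists the number of cells in each row, and $x^D:=x^{\wt(D)}$. Let $C_D$ be the product of the $C_j$ over the cells of $D$, taken row by row starting with row $1$, and with decreasing letters in each row.

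We may also compute $C_D$ by the {\em column reading}: we take the columns in decreasing order, and the letters of each column in increasing order. Indeed, two cells whose letters differ by at most $1$ come in the same order in both readings.

\begin{defi}
Let $c_w(D)$ be the coefficient of $C_w$ in $C_D$. The {\em hyperbolic Schubert polynomial} of $w\in S_\infty$ is
\[\hS_w:=\sum_Dc_w(D)\,x^D\,.\]
\end{defi}

\begin{lem}\label{finite}
{\rm (1)} The sum $\hS_w$ is a polynomial with coefficients in $\nn[\beta,u]$.

{\rm (2)} Suppose that $C_w$ occurs in $C_{v_1}\cdots C_{v_r}$, and let $d:=\sum_k\ell(v_k)$. Then each index in the support of some $v_k$ is at distance less than $d$ from the support of $w$.
\end{lem}

\begin{proof}
(1) Positivity follows from \eqref{wgraph}. Let $D\ne\emptyset$ and $c_w(D)\ne0$. The last letter in the row reading is a descent of $w$, and it bounds the rows of $D$. The first letter in the column reading is a left descent of $w$, and it bounds the columns of $D$. So only finitely many $D$ contribute.

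(2) Let $J$ be a maximal interval in the union of the supports, so $|J|\le d$. The product factors as $h'h''$, where $h'$ is a combination of the $C_y$ with ${\rm Id}\ne y\in W_J$, and $h''$ only involves indices at distance at least $2$ from $J$. Hence the support of $w$ meets $J$.
\end{proof}

By part (2), the formal sums $\sum_wa_wC_w$ in which $\ell(w)$ is bounded form an algebra. We work with power series over this algebra. Setting
\[A_j(x):=\cdots(1+xC_{j+2})(1+xC_{j+1})(1+xC_j)\,,\]
we have
\begin{equation}\label{genfun}
\hS:=\sum_w\hS_w\,C_w=A_1(x_1)\,A_2(x_2)\,A_3(x_3)\cdots\,.
\end{equation}
The truncation of this product to a rectangle is the formal $X$-root polynomial \cite{LZ1} of the corresponding Grassmannian permutation, with the parameters of the columns set to $0$.

\begin{examples}\label{exfirst}
(1) {\em Cohomology and $K$-theory}. For $u=0$, \eqref{genfun} is the Fomin--Kirillov formula for Grothendieck polynomials \cite{FK}. For all $\beta$ and $u$, the part of $\hS_w$ of lowest degree is the Schubert polynomial $\mathfrak{S}_w$, by \cite{BJS,FS}.

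(2) {\em Small permutations}. For $w\in S_3$ we have $\hS_w=\mathfrak{S}_w$, except that
\[\hS_{132}=(x_1+x_2)(1+ux_1x_2)+\beta x_1x_2\,.\]
The term $ux_1x_2^2$ comes from the word $C_2C_3C_2$. Thus, unlike in $K$-theory, letters outside the support of $w$ contribute. Similarly, $\hS_{3142}=x_1^2\big((x_2+x_3)(1+ux_2x_3)+\beta x_2x_3\big)$.
\end{examples}

\subsection{The action of the Demazure operators}
For $u=0$, the series $A_j(x)$ and $A_j(y)$ commute. The following lemma replaces this fact, and underlies all our results.

\begin{lem}\label{tworow}
Let $x=x_i$, $y=x_{i+1}$, and $Q_j:=A_j(x)\,A_{j+1}(y)$. Then, for every $j\ge1$:
\begin{enumerate}
\item[(a)] $X_i\,Q_j=Q_j\,C_j$;
\item[(b)] the series $A_j(x)A_j(y)+uxy\,Q_j$ is symmetric in $x$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a:=C_j$, $b:=C_{j+1}$, and $\rho:=1+\beta x+uxy$. We have $Q_j=Q_{j+1}(1+xa)(1+yb)$. The Leibniz rules $X_i(xf)=yX_if+\rho f$ and $X_i(yf)=xX_if-\rho f$ give
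\[X_iQ_j=(X_iQ_{j+1})(1+ya)(1+xb)+\rho\,Q_{j+1}(a-b)\,.\]
By \eqref{rel}, we also have
\[b(1+ya)(1+xb)+\rho\,(a-b)=\rho a+y\,ba+xy\,(bab-ub)=(1+xa)(1+yb)\,a\,.\]
So the differences $E_j:=X_iQ_j-Q_jC_j$ satisfy $E_j=E_{j+1}(1+yC_j)(1+xC_{j+1})$.

Now $E_L$ is a combination of nonempty words in the letters $\ge L$. By iterating, we see that for every $L$ the part of $E_j$ of degree $d$ is a combination of words of length at most $d+1$, each containing a letter $\ge L$. By Lemma~\ref{finite}~(2), the coefficient of each $C_w$ in $E_j$ vanishes. This proves (a).

For (b), note that $A_j(x)A_j(y)=Q_j(1+yC_j)$. By (a), the series in question equals
\[(1+uxy)\,Q_j+y\rho\,\partial_iQ_j=(1+uxy)\,\pi_iQ_j+\beta xy\,\partial_iQ_j\,,\]
which is symmetric.
\end{proof}

\begin{theo}\label{represent}
{\rm (1)} If $ws_i>w$, then $\hS_w$ is symmetric in $x_i$ and $x_{i+1}$. If $ws_i<w$, then
\begin{equation}\label{hrec}
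Y_i\,\hS_w=\hS_{ws_i}+\sum_{z>w,\;zs_i>z}\mu(w,z)\,u^{(\ell(z)-\ell(w)+1)/2}\,\hS_z\,.
\end{equation}

{\rm (2)} Let $w_\circ$ be the longest element of $S_N$. The image of $\hS_w(x_1,\ldots,x_N,0,0,\ldots)$ in $h(Fl_N)$ is $\zeta_{w_\circ w}$ if $w\in S_N$, and is $0$ otherwise.
\end{theo}

\begin{proof}
(1) Since $C_i$ commutes with $A_k(x_k)$ for $k\ge i+2$, Lemma~\ref{tworow}~(a) gives $X_i\hS=\hS C_i$. We then compare the coefficients of $C_w$, using \eqref{wgraph}.

(2) Let $V\subseteq h(Fl_N)$ be the $R$-span of the images of $\hS_w$ for $w\notin S_N$. Its elements have no constant term and, by (1), it is stable under $X_1,\ldots,X_{N-1}$. Suppose that $0\ne f\in V$, and let $f_d$ be the homogeneous component of $f$ of lowest degree $d$ in the $x_i$. Since the Schubert polynomials form a basis, some product of $d$ operators $\partial_i$ sends $f_d$ to a nonzero constant. The corresponding product of operators $X_i$ sends $f$ to an element of $V$ with that constant term, which is a contradiction. So $V=0$.

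The image of $\hS_{w_\circ}$ is that of its lowest term $\mathfrak{S}_{w_\circ}$, which is the class of a point. Since $V=0$ and $\mu(w,z)=\mu(w_\circ z,w_\circ w)$ by \cite{KL1}, the recursion \eqref{hrec} becomes \eqref{klrec} with $v=w_\circ w$. We conclude by decreasing induction on $\ell(w)$.
\end{proof}

\section{The Schur expansion}\label{schur}

\subsection{The main theorem}\label{statement}
Fix $n\ge1$ and $I\subseteq\{1,\ldots,n-1\}$. From now on, all diagrams lie in the first $n$ rows, and we write $\hS^{(n)}_w:=\hS_w(x_1,\ldots,x_n,0,0,\ldots)$. This equals $\hS_w$ if all descents of $w$ are at most $n$.

The orbits of $W_I$ split $\{1,\ldots,n\}$ into intervals, called {\em blocks}. We say that $\nu\in\nn^n$ is {\em dominant} if $\nu_i\ge\nu_{i+1}$ for all $i\in I$. Then $\nu$ restricts to a partition on each block, and we let $s_\nu$ be the product of the corresponding Schur polynomials, each in the variables of its block.

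Given a diagram $D$, let $r_i(j)$ be the number of its cells in row $i$ with letter at most $j$.

\begin{defi}\label{defb}
(1) The diagram $D$ is {\em ballot} if
\begin{equation}\label{ballot}
r_i(j)\ge r_{i+1}(j)\qquad\mbox{for all $i\in I$ and $j\ge1$}\,.
\end{equation}

(2) Let $i\in I$. An arbitrary diagram $D$ has a {\em link at $(i,j)$} if it contains $(i,j)$, $(i+1,j)$, $(i+1,j+1)$, and $r_i(j)=r_{i+1}(j)$. The link itself is the pair of cells $\{(i,j),(i+1,j+1)\}$.

(3) For a ballot diagram $D$, we set
\[B_D:=\sum_M(-u)^{|M|}\,C_{D\setminus M}\,,\]
where $M$ ranges over the sets of pairwise disjoint links of $D$, and $D\setminus M$ is obtained by deleting their cells. We denote by $b_w(D)$ the coefficient of $C_w$ in $B_D$.
\end{defi}

List the letters of each row in increasing order. Then $D$ is ballot if and only if each block of rows forms a tableau with strictly increasing rows and weakly increasing columns. The links of a ballot diagram are the main diagonals of the $2\times2$ squares
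\[\begin{array}{|c|c|}\hline j&j+1\\\hline j&j+1\\\hline\end{array}\]
in these tableaux. If there is no such square, then $B_D=C_D$.

\begin{theo}\label{main}
Let $w\in S_\infty$ have no descent in $I$. Then
\[\hS^{(n)}_w=\sum_{D\;{\rm ballot}}b_w(D)\,s_{\wt(D)}\,,\]
and every $b_w(D)$ lies in $\nn[p,q]$.
\end{theo}

\begin{example}
Let $n=2$, $I=\{1\}$, and $w=1423=s_3s_2$. The diagram $D$ with both rows equal to $\{2,3\}$ has $C_D=C_3C_2C_3C_2=\beta C_{s_2s_3s_2}+uC_w$. So the uncorrected Fomin--Greene formula would give a term $us_{(2,2)}$. However, $D$ has one link, and
\[B_D=C_3\,(C_2C_3-u)\,C_2=\beta C_{s_2s_3s_2}\,.\]
Hence $D$ does not contribute. Indeed, $\hS_{1423}=s_{(2)}+\beta s_{(2,1)}+us_{(3,1)}$.
\end{example}

We prove the two assertions of the theorem in the next two sections.

\subsection{Proof of the formula}
We refine the classical method of canceling terms at the first failure of the ballot condition, cf.\ \cite{FG,St}. Here each cancellation leaves a remainder, which takes part in the later ones.

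Let $\pi_I$ be the product of the $\pi_i$ along a reduced word for the longest element of $W_I$. It fixes the $W_I$-invariants, satisfies $\pi_I\pi_i=\pi_I$ for $i\in I$, and sends $x^\nu$ to $s_\nu$ for dominant $\nu$.

Order the positions $(i,j)$, for $i\in I$ and $j\ge1$, by increasing $j$, and for equal $j$ by {\em decreasing} $i$. For $t\ge0$, let
\[Z_t:=\sum_{(D,M)}(-u)^{|M|}\,x^D\,C_{D\setminus M}\,.\]
Here $D$ satisfies \eqref{ballot} at the first $t$ positions, and $M$ is a set of pairwise disjoint links of $D$ at some of these positions.

For fixed $w$ and $|D|$, the pairs which contribute to the coefficient of $C_w$ have letters bounded independently of $t$. To see this, observe that a link at $(i,j)$ requires the cell $(i+1,j)$. This cell precedes both cells of the link in the above order (extended to all cells), and its letter is smaller by at most $1$. So, from any cell covered by $M$, we reach a cell of $D\setminus M$ in at most $|D|$ such steps, and Lemma~\ref{finite}~(2) applies.

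The coefficient of $C_w$ in $\pi_IZ_0$ is $\hS^{(n)}_w$, by Theorem~\ref{represent}~(1). In any fixed degree and for large $t$, its coefficient in $\pi_IZ_t$ is the right-hand side of the formula. It therefore suffices to prove the following.

\begin{lem}
We have $\pi_IZ_t=\pi_IZ_{t+1}$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $(i,j)$ be the position numbered $t+1$. The terms of $Z_t$ which satisfy \eqref{ballot} at $(i,j)$ are precisely the terms of $Z_{t+1}$ in which $M$ has no link at $(i,j)$. We compare the remaining terms.

Let $(D,M)$ be a term of $Z_t$ which violates \eqref{ballot} at $(i,j)$. Since $r_i(j-1)\ge r_{i+1}(j-1)$, we have
\begin{equation}\label{viol}
r_i(j-1)=r_{i+1}(j-1)\,,\qquad(i,j)\notin D\,,\qquad(i+1,j)\in D\,.
\end{equation}
Call the cells of rows $i$ and $i+1$ with letters greater than $j$ the {\em tail}. The conditions defining $Z_t$ only involve cells with letters at most $j$, and cells $(i'+1,j+1)$ with $i'>i$. So the tail can be chosen freely.

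Fix $M$ and the part $D_0$ of $D$ outside the tail, and sum over all tails. The letters of $D_0$ in row $i$ are less than $j$, so the corresponding generators commute with $A_{j+1}(x_{i+1})$. Hence the sum has the form
\begin{equation}\label{group}
(-u)^{|M|}\,x^{D_0}\,h\,A_{j+1}(x_i)\,A_{j+1}(x_{i+1})\,h'\,,\qquad h,h'\in\HH\,.
\end{equation}
By \eqref{viol}, the monomial $x_ix^{D_0}$ is symmetric in $x_i$ and $x_{i+1}$. So $\pi_i(x^{D_0}g)=0$ whenever $g$ is symmetric in these variables. By Lemma~\ref{tworow}~(b), the image of \eqref{group} under $\pi_I$ equals that of
\begin{equation}\label{group2}
(-u)^{|M|+1}\,x^{D_0}x_ix_{i+1}\,h\,A_{j+1}(x_i)\,A_{j+2}(x_{i+1})\,h'\,.
\end{equation}
This is the sum over the pairs obtained by adding the cells $(i,j)$ and $(i+1,j+1)$ to $D_0$, adding the link that they form to $M$, and choosing the rest of the tail freely. These pairs are terms of $Z_{t+1}$, because the cell $(i,j)$ does not enter \eqref{ballot} at an earlier position.

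Conversely, take a term of $Z_{t+1}$ in which $M$ contains the link at $(i,j)$, and remove this link, the cell $(i,j)$, and the tail. The only earlier link whose existence depends on the cell $(i,j)$ is the one at $(i-1,j-1)$. It contains that cell, so it is not in $M$. We thus recover a unique pair $(D_0,M)$ as above. So each remaining term of $Z_{t+1}$ occurs in exactly one sum \eqref{group2}.
\end{proof}

\subsection{Proof of positivity}
The two cells of a link are adjacent in a column of $D$. So the links divide each column into maximal linked strings of cells, which we call {\em chains}; an unlinked cell is a chain by itself. The letters of a chain form an interval $[a,b]$. Define
\[\Gamma_{a,a-1}:=1\,,\qquad\Gamma_{a,a}:=C_a\,,\qquad\Gamma_{a,b}:=\Gamma_{a,b-1}\,C_b-u\,\Gamma_{a,b-2}\;\mbox{ for $b>a$}\,.\]
Thus $\Gamma_{a,b}$ is the sum over all ways of replacing disjoint pairs of adjacent factors in $C_aC_{a+1}\cdots C_b$ by $-u$. By the column reading, we have
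\begin{equation}\label{chains}
B_D=\prod_{{\rm chains}\;[a,b]}\Gamma_{a,b}\,,
\end{equation}
with the chains taken in the order of that reading.

\begin{lem}\label{induce}
We have $\HH^+_{[a+1,b]}\,\Gamma_{a,b}\subseteq\HH^+_{[a,b]}$.
\end{lem}

\begin{proof}
Let $\Sigma_{a-1}:=1$ and $\Sigma_c:=p\,\Sigma_{c-1}+T_aT_{a+1}\cdots T_c$. Then $\Sigma_b$ is the element in Proposition~\ref{decomp} for $J'=[a+1,b]$ and $J=[a,b]$. So it suffices to show that $h\,\Gamma_{a,c}=h\,\Sigma_c$ for $h\in\HH^+_{[a+1,b]}$ and $c\le b$.

This is clear for $c=a-1$ and $c=a$. For $c>a$, we have $hC_c=\beta h$, and $C_c$ commutes with $\Sigma_{c-2}$. By induction,
\begin{align*}
h\,\Gamma_{a,c}&=h\,(p\,\Sigma_{c-2}+T_a\cdots T_{c-1})\,C_c-u\,h\,\Sigma_{c-2}\\
&=(p\beta-u)\,h\,\Sigma_{c-2}+h\,T_a\cdots T_{c-1}\,(T_c+p)=h\,\Sigma_c\,,
\end{align*}
since $p\beta-u=p^2$.
\end{proof}

The next lemma shows that the ballot condition supplies the descents needed in Lemma~\ref{induce}.

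\begin{lem}\label{supply}
Let $D$ be ballot, and let $[a,b]$ with $b>a$ be a chain in column $c$. Then column $c+1$ has a chain containing $[a+1,b]$, and all letters of that column which come after this chain are at least $b+2$.
\end{lem}

\begin{proof}
Suppose that $D$ has a link at $(i,j)$. Since $r_i(j)=r_{i+1}(j)$ and $(i+1,j+1)\in D$, the ballot condition forces $(i,j+1)\in D$ and $r_i(j+1)=r_{i+1}(j+1)$. Hence $D$ has a link at $(i,j+1)$ as soon as $(i+1,j+2)\in D$.

We apply this to each link of the given chain. It follows that the letters $a+1,\ldots,b$ occur in column $c+1$ and lie in one chain. It also follows that the letter $b+1$ lies in the same chain, if it occurs in that column.
\end{proof}

We now show by induction that each partial product in \eqref{chains} lies in $\HH^+_{[a,b]}$, where $[a,b]$ is its last chain. Write this partial product as $h\,\Gamma_{a,b}$, so $h\in\HH^+_\emptyset$ by induction. If $a=b$, then Lemma~\ref{induce} applies directly.

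Let $b>a$. By Lemma~\ref{supply} and induction, we have $h=h_1h_2$, where $h_1\in\HH^+_{[a+1,b]}$, and $h_2$ only involves letters $\ge b+2$ from the previous column and letters $\le a-1$ from the current one. For $j\in[a+1,b]$, the generator $C_j$ commutes with $h_2$, so $hC_j=\beta h$. Hence every $C_w$ occurring in $h$ has the descent $j$. Thus $h\in\HH^+_{[a+1,b]}$, and Lemma~\ref{induce} applies again. We conclude that $B_D\in\HH^+_\emptyset$, which completes the proof of Theorem~\ref{main}.\qed

\subsection{Special cases}
For $u=0$ we have $B_D=C_D$. In this case Theorem~\ref{main} gives the Schur expansions of Grothendieck polynomials studied in \cite{FG,Le}, and for $\beta=u=0$ it is a form of the splitting formula of \cite{BKTY}.

Let $1^k\times w$ be the image of $w$ under $s_j\mapsto s_{j+k}$. By Lemma~\ref{finite}~(2), the coefficient of a given monomial in $\hS_{1^k\times w}$ is constant for large $k$. We call the limit $F_w$ the {\em hyperbolic Stanley symmetric function}. Given a tableau $T$ with integer entries, strictly increasing rows and weakly increasing columns, we form a ballot diagram $D$ with a single block by adding a large $k$ to all entries, and we set $b_w(T):=b_{1^k\times w}(D)$.

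\begin{cor}
For every permutation $w$, the function $F_w$ is Schur positive over $\nn[p,q]$, and
\[F_w=\sum_Tb_w(T)\,s_{{\rm shape}(T)}\,.\]
\end{cor}

\begin{proof}
Fix $n$ and a degree, and apply Theorem~\ref{main} to $1^k\times w$ with $I=\{1,\ldots,n-1\}$. For large $k$, all letters which contribute exceed $n$, so the condition $i\le j$ on the cells is vacuous.
\end{proof}

\begin{cor}\label{corTL}
Suppose that $w$ avoids $321$ and has no descent in $I$. Then the coefficient of $s_\nu$ in $\hS^{(n)}_w$ lies in $\nn[\beta,u]$. It is the sum of $\beta^au^b$ over the ballot diagrams of weight $\nu$ which have no links, and whose word equals $\beta^au^bU_w$ in the Temperley--Lieb algebra.
\end{cor}

\begin{proof}
If $D$ has a link, then some partial product in \eqref{chains} lies in $\HH^+_{[a,b]}$ with $b>a$. A permutation with two consecutive descents contains $321$, so $B_D$ lies in the ideal of Proposition~\ref{tl}. If $D$ has no link, then $B_D=C_D$.
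\end{proof}

This applies, in particular, to all Kazhdan--Lusztig Schubert classes of Grassmannians.

\begin{example}
Let $w=1243$, $n=3$, and $I=\{1,2\}$. The contributing tableaux, with rows separated by bars, are
\[3\,,\qquad3|3\,,\qquad3|3|3\,,\qquad23|3\,,\qquad23|3|3\,,\qquad23|2|3\,,\qquad123|2|3\,.\]
Hence $\hS_{1243}=s_{(1)}+\beta s_{(1,1)}+\beta^2s_{(1,1,1)}+us_{(2,1)}+2\beta u\,s_{(2,1,1)}+u^2s_{(3,1,1)}$.
\end{example}

\section{A Littlewood--Richardson rule and an application}\label{lr}

\subsection{Multiplying Kempf--Laksov classes}
We keep the notation of Section~\ref{statement}. Let $\delta\in\nn^n$ restrict to $(m-1,\ldots,1,0)$ on each block of size $m$. Define
\[\mathcal{K}(f):=\sum_{\sigma\in W_I}\sigma\Big(f\,x^\delta\prod\frac{1+\beta x_k+ux_ix_k}{x_i-x_k}\Big)\,,\qquad K_\nu:=\mathcal{K}(x^\nu)\,,\]
where the product is over the pairs $i<k$ in the same block.

Suppose that there is a single block. By the pushforward formula of \cite{BE}, $K_\nu$ is then the class, in the hyperbolic cohomology of the Grassmannian $Gr(n,N)$, of the Kempf--Laksov resolution of the Schubert variety of codimension $|\nu|$ indexed by $\nu$; see \cite{HM}. The $K_\nu$ with $\nu_1\le N-n$ form a basis, and the others vanish.

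For dominant $\nu$, we call a diagram {\em $\nu$-strict} if
\begin{equation}\label{strict}
\nu_i+r_i(j-1)\ge\nu_{i+1}+r_{i+1}(j)\qquad\mbox{for all $i\in I$ and $j\ge1$}\,.
\end{equation}
This means that, in each block, the rows of the diagram form a skew tableau with inner shape $\nu$ which increases strictly along both rows and columns.

\begin{theo}\label{lrrule}
Let $w$ have no descent in $I$, and let $\nu$ be dominant. Then
\[K_\nu\cdot\hS^{(n)}_w=\sum_{D\;\nu\mbox{\scriptsize\rm-strict}}c_w(D)\,K_{\nu+\wt(D)}\,.\]
In particular, all coefficients lie in $\nn[\beta,u]$.
\end{theo}

\begin{proof}
Since $\hS^{(n)}_w$ is $W_I$-invariant, the left-hand side is the coefficient of $C_w$ in $\sum_D\mathcal{K}(x^\nu x^D)\,C_D$. We show that the diagrams which are not $\nu$-strict contribute $0$.

For such a diagram, choose a position $(i,j)$ at which \eqref{strict} fails, with $j$ minimal and then $i$ maximal. We have $\nu_i+r_i(j-2)\ge\nu_{i+1}+r_{i+1}(j-1)$, so
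\[(i,j-1)\notin D\,,\qquad(i+1,j)\in D\,,\qquad\nu_i+r_i(j-1)+1=\nu_{i+1}+r_{i+1}(j)\,.\]
The choice of $(i,j)$ does not depend on the letters $\ge j$ in row $i$, or on the letters $>j$ in row $i+1$. Fix the remaining part $D_0$ of $D$, and sum over these letters. The letters of $D_0$ in row $i$ are at most $j-2$. By Lemma~\ref{tworow}~(a), the sum of the terms $x^DC_D$ is therefore
\[x^{D_0}\,h\,Q_jC_j\,h'=x^{D_0}\,(1+\beta x_i+ux_ix_{i+1})\,h\,(\partial_iQ_j)\,h'\,,\qquad h,h'\in\HH\,.\]

The monomial $x^{\nu+\delta}x^{D_0}$ is symmetric in $x_i$ and $x_{i+1}$. So is the product of $1+\beta x_i+ux_ix_{i+1}$ with the numerators in the definition of $\mathcal{K}$, whereas the product of the denominators is antisymmetric. Hence the sum over $W_I$ vanishes.
\end{proof}

For $u=0$ and a single block, $K_\nu$ is a Grassmannian Grothendieck polynomial. Theorem~\ref{lrrule} then expresses Buch's structure constants \cite{Bu} by increasing tableaux, as in \cite{BKSTY,TY}.

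\begin{example}
For $n=2$ and $I=\{1\}$, we have
\[K_{(1,0)}\cdot\hS_{132}=K_{(2,0)}+K_{(1,1)}+\beta K_{(2,1)}+uK_{(3,1)}+uK_{(2,2)}\,.\]
\end{example}

For $\beta=0$ the product of the numerators in $\mathcal{K}$ is $W_I$-invariant, so $K_\nu=K_0\,s_\nu$. Taking $\nu=0$ in Theorem~\ref{lrrule} gives the following sharper form of Theorem~\ref{main}.

\begin{cor}\label{lorentz}
Let $\beta=0$, and let $w$ have no descent in $I$. Then $\hS^{(n)}_w=\sum_Dc_w(D)\,s_{\wt(D)}$, where $D$ ranges over the $0$-strict diagrams. The coefficients lie in $\nn[u]$.
\end{cor}

\subsection{Branching for the periplectic Lie superalgebra}
In this section we set $\beta=0$ and $u=1$, and all partitions have at most $n$ parts.

The Lie superalgebra $\mathfrak{p}(n)$ has even part $\mathfrak{gl}(n)$. We use the conventions of \cite[Section~2]{HwK} for its simple modules $L(\lambda)$ and thin Kac modules $\nabla(\mu)$. Thus $\ch\nabla(\mu)=s_\mu\prod_{i<k}(1+x_ix_k)$. Up to parity and tensoring with a one-dimensional module, every finite-dimensional simple module with integral weights is $L(\lambda)$ for a partition $\lambda$.

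Place {\em beads} at the positions $\lambda_i+n-i$ of $\zz$, and call the other positions {\em gaps}. Join each bead $b$ to a gap $a<b$ by an {\em arc} $(a,b)$, matching gaps and beads like opening and closing brackets. The {\em children} of an arc are the maximal arcs strictly inside it. In these terms, \cite[Theorem~6.3.3]{BDE} (see also \cite[Theorem~2.2]{HwK}) reads as follows. The multiplicity $d_{\mu\lambda}:=[\nabla(\mu):L(\lambda)]$ is $1$ if $\mu$ is obtained from $\lambda$ by moving some of the beads, each to the left end of a child of its own arc; otherwise it is $0$. Inverting this matrix gives the alternating character formula of \cite{HwK}.

Let $w_\lambda$ be the Grassmannian permutation of shape $\lambda$ with descent at $n$.

\begin{theo}\label{branch}
The multiplicity in $L(\lambda)$ of the simple $\mathfrak{gl}(n)$-module of highest weight $\mu$ is the number of tableaux of shape $\mu$ with the following properties:
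\begin{enumerate}
\item[(a)] the entries are positive integers, and increase strictly along rows and columns;
\item[(b)] the product of the $U_j$ over the entries, read from right to left in each row starting with the top row, equals $U_{w_\lambda}$ in the Temperley--Lieb algebra with loop value $0$.
\end{enumerate}
\end{theo}

\begin{proof}
By Corollary~\ref{lorentz} and Proposition~\ref{tl}, it suffices to show that $\ch L(\lambda)=\hS_{w_\lambda}$. We use the standard free fermion representation of the Temperley--Lieb algebra.

Let $\Psi$ be the free module with basis $\psi_0,\psi_1,\ldots$, and put $\psi_j:=0$ for $j<0$. For $j\ge1$, let $\iota_j:=\psi_{j-1}^*+\psi_{j+1}^*$, and let $U_j$ act on $\Lambda^n\Psi$ by contraction with $\iota_j$ followed by multiplication by $\psi_j$. The relations in Proposition~\ref{tl} hold, because $\iota_j(\psi_k)$ is $1$ for $|j-k|=1$ and $0$ otherwise. Let $\psi_\mu$ be the exterior product of the $\psi_b$ over the beads $b$ of $\mu$, in increasing order. For an arc $(a,b)$, put
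\[v_{a,b}:=\psi_b-\psi_{b-2}+\psi_{b-4}-\cdots\pm\psi_{a+1}\,,\]
and let $v_\lambda$ be the exterior product of these vectors over the arcs of $\lambda$, in increasing order of $b$.

{\em Step 1: we have $v_\lambda=\sum_\mu d_{\mu\lambda}\psi_\mu$, where $\mu$ ranges over partitions.} The indices in $v_{a,b}$ are $b$, the left ends of the children of $(a,b)$, and the indices in the vectors of its grandchildren. We subtract the latter vectors, with suitable signs. Without changing $v_\lambda$, this replaces $v_{a,b}$ by
\[\psi_b+\sum_{{\rm children}\;(a',b')}(-1)^{(b-a')/2}\,\psi_{a'}\,.\]
A bead moving from $b$ to $a'$ passes exactly $(b-a')/2$ beads, whichever other moves have been made. So all signs cancel when we expand the exterior product.

{\em Step 2: we have $U_{w_\lambda}v_\emptyset=v_\lambda$.} Let $\mu$ have a bead at $j-1$ and a gap at $j$, and let $\lambda$ be obtained by moving this bead to $j$. Then $w_\lambda=s_jw_\mu$, and it suffices to show that $U_jv_\mu=v_\lambda$. The form $\iota_j$ kills the vectors of all arcs of $\mu$, except for the arc $(a,j-1)$ and a possible arc $(j,b)$. If the latter does not exist, then $U_j$ replaces $v_{a,j-1}$ by $\psi_j$, as required. Otherwise, let $\varepsilon:=\iota_j(v_{j,b})=\pm1$. Then $U_j$ replaces $v_{a,j-1}\wedge v_{j,b}$ by
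\[\psi_j\wedge(v_{j,b}-\varepsilon\,v_{a,j-1})=v_{j-1,j}\wedge v_{a,b}\,,\]
again as required.

{\em Step 3: the action of the root polynomial.} The operator $1+xU_j$ is the $n$-th exterior power of the map $v\mapsto v+x\,\iota_j(v)\,\psi_j$. So $A_k(x)$ is the exterior power of the corresponding product $g$ of maps. Put $\phi_k(x):=\sum_{j\ge k}x^{j-k}\psi_j$. Applying the factors in turn, we see that $g$ fixes $\psi_j$ for $j<k-1$, and that
\[g\psi_{k-1}=\phi_{k-1}(x)\,,\qquad g\psi_k=\phi_k(x)\,,\qquad g\psi_j=\phi_j(x)+x\phi_{j-1}(x)\;\mbox{ for $j>k$}\,.\]
Hence, modulo $\phi_{k-1}(x)$, we have
\[g\,\phi_k(y)\equiv(1+xy)\sum_{j\ge k}y^{j-k}\phi_j(x)\equiv\frac{1+xy}{y-x}\,\phi_{k-1}(y)\,.\]
We apply $A_n(x_n),\ldots,A_1(x_1)$ successively to $v_\emptyset=\psi_0\wedge\cdots\wedge\psi_{n-1}$, and obtain
\[A_1(x_1)\cdots A_n(x_n)\,v_\emptyset=\prod_{i<k}\frac{1+x_ix_k}{x_k-x_i}\;\phi_0(x_1)\wedge\cdots\wedge\phi_0(x_n)=\sum_\mu\ch\nabla(\mu)\,\psi_\mu\,.\]

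Since $U_jv_\emptyset=0$ for $j\ne n$, Step 2 shows that the left-hand side is $\sum_\lambda\hS_{w_\lambda}v_\lambda$. By Step 1, we get $\ch\nabla(\mu)=\sum_\lambda d_{\mu\lambda}\hS_{w_\lambda}$. The characters $\ch L(\lambda)$ satisfy the same system, which is unitriangular with respect to $|\lambda|$. Neither $\hS_{w_\lambda}$ nor $\ch L(\lambda)$ has terms of degree less than $|\lambda|$. So the system is finite in each degree, and the two solutions coincide.
\end{proof}

\section{Further questions}\label{open}

The Schur coefficients in Theorem~\ref{main} lie in the smaller cone $\nn[\beta,u]$ when $w$ avoids $321$, and also after setting $\beta=0$ or $u=0$. This is the kind of positivity considered in \cite[Section~6]{LZ1}. It does not hold for the individual terms: a tableau with three rows equal to $(j,j+1)$ has $B_D=\beta(\beta^2-u)\,C_{s_js_{j+1}s_j}$.

\begin{prob}
Does the total coefficient of $s_\nu$ in Theorem~\ref{main} lie in $\nn[\beta,u]$ for every $w$?
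\end{prob}

One cannot replace the products of Schur polynomials by Schubert polynomials. Indeed, by Example~\ref{exfirst}~(2), the coefficient of $u$ in $\hS_{3142}$ is
\[x_1^2x_2x_3(x_2+x_3)=\mathfrak{S}_{32514}-\mathfrak{S}_{42315}\,.\]
This polynomial is, however, a key polynomial (a Demazure character). The following problem parallels a conjecture of Kirillov \cite[Conjecture~4.5]{Ki}.

\begin{prob}
Is every $\hS_w$ a linear combination of key polynomials with coefficients in $\nn[p,q]$?
\end{prob}

\end{document}
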